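# Paraxial light in a Cole-Cole nonlocal medium: the compatible intensity laws and the breaking of the helicoid.

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the high frequency model of a Cole-Cole nonlocal medium, the refractive index evolves by the dispersionless Veselov-Novikov (dVN) hierarchy and is also tied to the intensity by an intensity law. We determine all analytic laws for which these two requirements are compatible for arbitrary input profiles. In every degree of nonlocality $N\ge3$ the answer is the logarithmic law $I=c\log(u/u_*)$. For this law, which is elliptic when $c>0$, all flows are given by Laguerre polynomials and are solved explicitly. Every hyperbolic law admits simple waves in every degree. As an example, the helicoid is propagated by all higher flows. Its dark core evolves through curves of constant width, and the exact breaking distance is found.

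## 1. Introduction.

Spatial nonlocality strongly affects the propagation of light in nonlinear media, but few three-dimensional models that include it can be solved exactly. Konopelchenko and Moro found one in the geometrical optics limit for Cole-Cole media [1,2,3]. Its phase equations lead to the dVN hierarchy, with one flow for each odd degree of nonlocality.

In a self-acting medium the intensity is also a prescribed function of the refractive index. The compatibility of such an intensity law with the hierarchy is the problem raised in Section 5 of [1]. There, one implicitly defined law is shown to admit solutions in degree three. These solutions have $S_y$ equal to a function of $S_x$, where $S$ is the phase. As we shall see, this places them outside the class of elliptic laws on which the rest of [1] concentrates.

The construction in [1] uses the symmetry constraint $u_x=S_{\lambda\bar\lambda}$ of Bogdanov, Konopelchenko and Moro [4]. Chang and Chen [5] extended that reduction to the whole hierarchy and obtained hodograph solutions. Other reductions and exact solutions are studied in [6,7]. As far as we know, neither a classification of compatible laws nor a compatible elliptic law has been given.

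Here we show that exactly one family of laws allows every input profile to propagate. The necessity proof assumes no ansatz for the nonlocal coefficients. It is therefore stronger than a classification of hydrodynamic reductions in the sense of Gibbons and Tsarev [8], where the coefficients are taken to be functions of the fields. The hodograph method and simple waves, which we also use, are classical in gas dynamics [9].

Section 2 recalls the equations and states the classification. Section 3 solves the hierarchy for the logarithmic law, and Section 4 excludes all other laws. Simple waves are treated in Section 5 and the helicoid in Section 6. Section 7 contains the conclusions.

## 2. Phase and intensity equations.

With $\nabla=(\partial_x,\partial_y)$, the model of [1] is

$$|\nabla S|^2=4u,\qquad S_z=\varphi,\qquad \nabla\cdot(I_0\nabla S)=0,\qquad \nabla\cdot(I_1\nabla S)+\partial_zI_0=0. \tag{1}$$

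An *intensity law* is a relation $I_0=I(u)$, where $I$ is positive, non-constant and real analytic on an open interval of $(0,\infty)$. The last equation in (1) is a linear ordinary differential equation for $I_1$ along the integral curves of $\nabla S\neq0$. It is always locally solvable and plays no further role.

Put

$$\lambda=x+iy,\quad \partial=\partial_\lambda,\quad \bar\partial=\partial_{\bar\lambda},\quad p=S_\lambda,\quad q=S_{\bar\lambda}=\bar p,\quad \gamma=\frac{uI'}{I},\quad \kappa=1+2\gamma .$$

Then $u=pq$, and the transverse equation $\nabla\cdot(I(u)\nabla S)=0$ becomes

$$\gamma\,(q^2S_{\lambda\lambda}+p^2S_{\bar\lambda\bar\lambda})+2(1+\gamma)\,u\,S_{\lambda\bar\lambda}=0. \tag{2}$$

At a point where $\nabla S$ is parallel to the $x$-axis, this reads $\kappa S_{xx}+S_{yy}=0$. So the law is elliptic where $\kappa>0$ and hyperbolic where $\kappa<0$. A smooth real solution $S(x,y)$ of (2) will be called a *profile*.

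Using $pq=u$, a nonlocal response of degree $N=2n+1$ can be written as

$$\varphi=\sum_{j=0}^{n}\big(a_jp^{2j+1}+\bar a_jq^{2j+1}\big), \tag{3}$$

with smooth coefficients $a_j(x,y,z)$. The first two equations in (1) give $u_z=(q\partial+p\bar\partial)\varphi$, and we have $(q\partial+p\bar\partial)p=u_\lambda$. Requiring $u_z$ to be independent of the direction of $\nabla S$ gives

$$\bar\partial a_n=0,\qquad \bar\partial a_{j-1}+u\,\partial a_j+(2j+1)u_\lambda a_j=0\quad(1\le j\le n), \tag{4}$$

together with $u_z=\partial(ua_0)+\bar\partial(u\bar a_0)$. When $a_n$ is a nonzero constant, these equations form the dVN flow of degree $N$. For $n=1$, $a_1=1$ and $a_0=V$, one recovers the dVN equation, with $V_{\bar\lambda}=-3u_\lambda$. Each step of (4) leaves a holomorphic function free, and we allow every choice of these functions.

A profile *propagates in degree $N$* if it is locally the value at $z=0$ of a smooth function $S(x,y,z)$ satisfying (2) and $S_z=\varphi$ for small $z\geq0$. Here $\varphi$ obeys (3) and (4), with $a_n$ a nonzero constant. A law is *compatible in degree $N$* if every analytic profile propagates near each of its points.

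**Theorem 1.** *Let $N\ge3$ be odd. An intensity law is compatible in degree $N$ if and only if*

$$I(u)=c\log(u/u_*) \tag{5}$$

*for some constants $c\ne0$ and $u_*>0$. For these laws every smooth profile propagates in every degree.*

In particular, the Kerr-type laws $I\propto u^\beta$ and the saturable law $u\propto\log(1+I/I_t)$ are incompatible in every degree $N\ge3$. Law (5) says that $u=u_*e^{I/c}$. At low intensity this is a Kerr response on the background $u_*$.

## 3. Logarithmic intensity law.

### 3.1. The nonlocal coefficients.

Assume (5), and set $\ell=\log(u/u_*)$ and $\sigma=S_{\lambda\bar\lambda}$. Then $\gamma=1/\ell$ and $\kappa=1+2/\ell$. For $c>0$ we have $\ell>0$, so the law is elliptic. Every profile satisfies

$$p\,\ell_{\bar\lambda}=-q\,\ell_\lambda-2\ell\sigma,\qquad q\,p_\lambda=u\,\ell_\lambda-p\,\sigma . \tag{6}$$

The first relation is the transverse equation, and the second is the derivative of $u=pq$.

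Define polynomials $G_m(\ell)$ and coefficients $a_j$ by

$$G=\sum_{m\ge0}G_m(\ell)\,t^m=\exp\frac{N\ell t}{1-t},\qquad a_{n-m}=G_m(\ell)\,p^{2m}\quad(0\le m\le n). \tag{7}$$

Thus $a_n=1$ and $a_{n-1}=N\ell p^2$. By (6), the left side of the second equation in (4), with $j=n-m$, equals

$$p^{2m+1}\Big[\big(G_m'+NG_m-G_{m+1}'\big)\,q\ell_\lambda+2\big((m+1)G_{m+1}-\ell G_{m+1}'-mG_m\big)\,\sigma\Big].$$

The two coefficients vanish because $(1-t)\,\partial_\ell G=NtG$ and $(1-t)\,t\,\partial_tG=\ell\,\partial_\ell G$. Hence **(7) solves (4) on every profile**.

Equivalently, $\sum_j a_jw^{2j+1}$ is the polynomial part at $w=\infty$ of the $N$-th power of

$$w\exp\frac{\ell p^2}{w^2-p^2}.$$

This is the Faber polynomial form of the flows used in [5], with a different generating function.

The Laguerre polynomials satisfy $\sum_n L_n(X)t^n=(1-t)^{-1}e^{-Xt/(1-t)}$ and $XL_n''+(1-X)L_n'+nL_n=0$ [10, §5.1]. Therefore $G_0+\dots+G_n=L_n(-N\ell)$, and the response (3) depends on the gradient alone:

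$$\varphi=h(p,q)=g(\ell)\,(p^N+q^N),\qquad g(\ell)=L_n(-N\ell), \tag{8}$$

$$\ell g''+(1+N\ell)g'-Nng=0. \tag{9}$$

For example, the third degree flow is

$$S_z=\Big(1+3\log\frac u{u_*}\Big)\big(S_\lambda^3+S_{\bar\lambda}^3\big),\qquad V=3S_\lambda^2\log\frac u{u_*}.$$

### 3.2. Propagation of an arbitrary profile.

On $p^Ng(\ell)$, the operators $p\partial_p$ and $q\partial_q$ act as $D+N$ and $D$, where $D=d/d\ell$. We have

$$(D+N)(D+N-1)+D(D-1)-2(\ell+1)D(D+N)=-2\big[\ell D^2+(1+N\ell)D-Nn\big].$$

By (9) and complex conjugation, it follows that

$$p^2h_{pp}+q^2h_{qq}-2(\ell+1)\,u\,h_{pq}=0. \tag{10}$$

Let $S^0$ be a profile. The method of characteristics solves $S_z=h(p,q)$ in the form

$$\lambda=\lambda_0-z\,h_p,\qquad S=S^0(\lambda_0)+z\,(h-ph_p-qh_q),\qquad p=S^0_\lambda(\lambda_0). \tag{11}$$

Let $H$ and $H_0$ be the Hessian matrices of $S$ and $S^0$ in $(\lambda,\bar\lambda)$, and let $h''$ be that of $h$ in $(p,q)$. The Jacobian of $\lambda_0\mapsto\lambda$ is $J=\det(1-zh''H_0)$. Since the matrices are $2\times2$,

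$$H=H_0(1-zh''H_0)^{-1}=\frac{H_0-z\,(\det H_0)\operatorname{adj}h''}{J}.$$

Equation (2) is a linear condition on $H$. Its coefficients depend only on $(p,q)$, which is constant along characteristics. The matrix $H_0$ satisfies this condition by assumption, and $\operatorname{adj}h''$ satisfies it by (10).

So $S$ is a profile for each $z$, wherever the map $\lambda_0\mapsto\lambda$ is a diffeomorphism. Section 3.1 then shows that (4) holds for each $z$. This proves the sufficiency part of Theorem 1. The same argument applies to any finite real linear combination of the flows (8).

For $c>0$ this also gives the link with quasiconformal mappings anticipated in [1]. The relation $\kappa S_{xx}+S_{yy}=0$ in the adapted frame gives $|\nabla^2S|^2\le(\kappa+\kappa^{-1})|\det\nabla^2S|$, where the left side is the sum of the squared entries of the Hessian. Thus the complex gradients form a family of locally quasiregular maps with distortion at most $\kappa=1+2/\ell$. The flow preserves this bound along characteristics.

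## 4. Other intensity laws and nonlocal perturbations.

Fix a value $u_0$ at which $\gamma\neq0$ and $\kappa\ne0$. In Sections 4.1–4.3 the symbols $\gamma$, $\kappa$ and $\dot\gamma=u\,d\gamma/du$ denote values at $u_0$. We prove that compatibility implies

$$\dot\gamma+\gamma^2=0. \tag{12}$$

The proof follows the interaction of two small waves. The main difficulty is to control the holomorphic functions left free by (4). In these three sections we even allow the degree $N\geq3$ to depend on the profile, and $a_n$ to be any holomorphic function that is not identically zero.

### 4.1. Test profiles.

Choose $k\in\mathbb C$ with $k^2=-\kappa$, and put $\xi=x+ky$ and $\eta=x-ky$. Then

$$\kappa\partial_x^2+\partial_y^2=4\kappa\,\partial_\xi\partial_\eta=2\gamma\,\partial_x^2+4\partial\bar\partial,\qquad 2\bar\partial=(1+ik)\partial_\xi+(1-ik)\partial_\eta . \tag{13}$$

Both coefficients in $\bar\partial$ are nonzero, since their product is $-2\gamma$.

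Let

$$F(t)=\sum_{j\ge1}2^{-j}\frac{t^2}{\sqrt j-t}.$$

This function is meromorphic on $\mathbb C$, with a simple pole at each $\sqrt j$. By the Cauchy–Kovalevskaya theorem there is a family of profiles $S_\varepsilon$, analytic in $(x,y,\varepsilon)$ near the origin, with

$$S_\varepsilon(x,0)=2\sqrt{u_0}\,\big(x+2\varepsilon F(x)\big),\qquad \partial_yS_\varepsilon(x,0)=0 .$$

The gradient at the origin does not depend on $\varepsilon$. Hence the Taylor coefficients of $S_\varepsilon$ at the origin, computed recursively from (2), are polynomials in $\varepsilon$.

Write $S_\varepsilon=2\sqrt{u_0}\,(x+\varepsilon s_1+\varepsilon^2s_2+\dots)$ and $u=u_0+\varepsilon u_1+\varepsilon^2u_2+\dots$. Then

$$u_1=2u_0s_{1x},\qquad u_2=u_0\,(2s_{2x}+s_{1x}^2+s_{1y}^2).$$

Expanding $\nabla^2S+\gamma(u)\,\nabla\log u\cdot\nabla S=0$ gives

$$s_1=F(\xi)+F(\eta),\qquad 4\kappa\,s_{2\xi\eta}=-2\,\partial_x\big(\gamma s_{1y}^2+\dot\gamma s_{1x}^2\big). \tag{14}$$

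In general, $s_{j\xi\eta}$ is a polynomial in the derivatives of $s_1,\dots,s_{j-1}$.

Let $\mathcal R=\mathbb C[[\xi]]\otimes\mathbb C[[\eta]]$ be the ring of formal series that are *finite* sums $\sum f_i(\xi)g_i(\eta)$. It is closed under differentiation. Moreover, if a formal series $W$ has $W_\xi\in\mathcal R$ or $W_\eta\in\mathcal R$, then $W\in\mathcal R$. By induction, all $s_j$ belong to $\mathcal R$.

Let $E\subset\mathbb C[[t]]$ be the ring of exponential polynomials, that is, of series annihilated by a nonzero differential operator with constant coefficients. Write $\equiv$ for equality modulo $E\otimes\mathbb C[[\eta]]+\mathbb C[[\xi]]\otimes E$. This relation is preserved by the ring $\mathcal A$ of differential operators with coefficients in $E\otimes E$.

Put $\mathcal F=F(\xi)F(\eta)$. We have $s_{1x}^2\equiv2\mathcal F_{\xi\eta}$ and $s_{1y}^2\equiv2\kappa\mathcal F_{\xi\eta}$. The omitted terms depend on one variable only, and their double integrals are also $\equiv0$. So (14) gives $s_2\equiv-\kappa^{-1}(\gamma\kappa+\dot\gamma)\,\mathcal F_x$. Using (13), we obtain

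$$u_1\equiv0,\qquad u_2\equiv u_0\,Q\mathcal F,\qquad Q=-\frac2\kappa\,(\dot\gamma+\gamma^2)\,\partial_x^2+\frac{2(1+\kappa)}\kappa\,\partial\bar\partial . \tag{15}$$

**Lemma 1.** *Let $W\in\mathcal R$.*

*(a) If $\bar\partial W=0$, then $W\in E\otimes E$.*

*(b) If $\bar\partial W\equiv P\mathcal F$ with $P\in\mathcal A$, then $P=\bar\partial\circ P_1$ for some $P_1\in\mathcal A$.*

*Proof.* Consider two vector spaces, each with a linear operator playing the role of the derivative. Let $\bar\partial$ act on their tensor product as in (13). Suppose that $\bar\partial$ annihilates $\sum f_i\otimes g_i$, where both families are linearly independent. Pairing with functionals dual to the $g_i$ shows that the span of the $f_i$ is invariant under the derivative. The same holds for the span of the $g_i$. This proves (a).

Let $X=\mathbb C[[t]]/E$. This space has no nonzero finite-dimensional invariant subspace. By the preceding argument, $\bar\partial$ is injective on $Y\otimes X$ and on $X\otimes Y$ for every space $Y$ with a derivative.

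Let $\mathcal A_1$ be the ring of ordinary differential operators with coefficients in $E$, so that $\mathcal A=\mathcal A_1\otimes\mathcal A_1$. The map $\mathcal A_1\to X$, $T\mapsto TF$, is injective. Indeed, if $T\ne0$ and $TF$ is entire, the leading coefficient of $T$ vanishes at every $\sqrt j$. This is impossible, because a nonzero exponential polynomial has only $O(r)$ zeros in $|t|\le r$, by Jensen's formula.

Let $M\subset X$ be the image of this map, and regard $W$ as an element of $X\otimes X$. Its image in $(X/M)\otimes X$ is annihilated by $\bar\partial$, and hence is zero. The same holds in $X\otimes(X/M)$. Thus $W\in M\otimes M$, which means $W\equiv P_1\mathcal F$ with $P_1\in\mathcal A$. Finally, $(\bar\partial\circ P_1-P)\mathcal F\equiv0$, and the map $\mathcal A\to X\otimes X$ is injective. This proves (b). ∎

### 4.2. Expansion of the response.

Suppose that $S_\varepsilon$ propagates near the origin for all small real $\varepsilon$. Differentiating the transverse equation at $z=0$ gives

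$$\nabla\cdot\Big(I\,\nabla\varphi+\tfrac12I'\,(\nabla S\cdot\nabla\varphi)\,\nabla S\Big)=0. \tag{16}$$

Treat $a_j$ and $b_j=\bar a_j$ as independent unknowns, and collect them in a vector $v$. Equations (4), their conjugates and (16) form a homogeneous linear system $\Sigma$ for $v$. No regularity of $v$ in $\varepsilon$ has been assumed. The next lemma supplies it.

**Lemma 2.** *For some $n\geq1$, the system $\Sigma$ has a formal solution $v=\sum_{i\ge0}\varepsilon^iv^{(i)}$ with $a_n\neq0$ and with all components of each $v^{(i)}$ in $\mathcal R$.*

*Proof.* For each $\varepsilon$ there are $n\geq1$ and $r\geq0$ with $\partial^ra_n(0)\ne0$. One pair $(n,r)$ occurs for infinitely many $\varepsilon$. Fix this pair, and rescale $v$ so that $\partial^ra_n(0)=1$.

This normalization and $\Sigma$ give countably many linear equations for the Taylor coefficients of $v$ at the origin. Each equation involves finitely many unknowns, with coefficients polynomial in $\varepsilon$. If the equations were inconsistent over the field $\mathbb C(\varepsilon)$, a finite combination with polynomial multipliers would read $0=\pi(\varepsilon)$, with $\pi$ a nonzero polynomial. Then only finitely many $\varepsilon$ could admit a solution. So there is a formal solution $v$ whose Taylor coefficients are rational in $\varepsilon$.

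We next show that $\Sigma$ is of finite type, in the usual sense for overdetermined systems [11]. Replace each first order equation by its two first derivatives. This gives a second order system $\mathcal D_\varepsilon v=0$ with coefficients in $\mathcal R[[\varepsilon]]$. The operator $\mathcal D_0$ is homogeneous and has constant coefficients.

Substitute $(\partial,\bar\partial)\to(\alpha,\beta)\in\mathbb C^2\setminus\{0\}$. A vector in the kernel of the symbol of $\mathcal D_0$ satisfies

$$\beta a_n=0,\quad\beta a_{j-1}+u_0\alpha a_j=0,\qquad\alpha b_n=0,\quad\alpha b_{j-1}+u_0\beta b_j=0,$$

$$\big(\gamma(\alpha+\beta)^2+2\alpha\beta\big)\sum_ju_0^j\,(a_j+b_j)=0 .$$

If $\alpha\beta\ne0$, the first line gives $a=b=0$. If $\beta=0$, it gives $b=0$ and $a_j=0$ for $j\ge1$. The second line then gives $a_0=0$, because $\gamma\ne0$. The case $\alpha=0$ is symmetric. So the symbol is injective.

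By the Nullstellensatz, the maximal minors of the symbol generate an ideal containing all monomials of some degree $d\geq2$. By Cramer's rule, each derivative $\partial^\nu$ of order $d$ therefore satisfies $\partial^\nu\,\mathrm{Id}=C_\nu\mathcal D_0$, where $C_\nu$ is a matrix operator of order $d-2$ with constant coefficients. Hence

$$\partial^\nu v=-C_\nu(\mathcal D_\varepsilon-\mathcal D_0)v=\varepsilon\,T_\nu v\qquad(|\nu|=d), \tag{17}$$

where $T_\nu$ has order at most $d$ and coefficients in $\mathcal R[[\varepsilon]]$.

Let $m_i$ be the least order at $\varepsilon=0$ among the Taylor coefficients of $v$ of degree $i$. Differentiating (17) and evaluating at the origin gives

$$m_i\ge1+\min(m_0,\dots,m_i)\qquad(i\ge d).$$

By induction, $m_i\ge\min(m_0,\dots,m_{d-1})$ for all $i$. After multiplication by a power of $\varepsilon$, the solution $v$ is therefore a power series in $\varepsilon$.

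Finally, (17) expresses $\partial_\xi^dv^{(i)}$ through derivatives of $v^{(0)},\dots,v^{(i-1)}$, with coefficients in $\mathcal R$. By induction, $\partial_\xi^dv^{(i)}$ has components in $\mathcal R$, and hence so does $v^{(i)}$. ∎

### 4.3. The compatibility condition.

For the solution given by Lemma 2, write

$$a_n=\varepsilon^m(A_0+\varepsilon A_1+\varepsilon^2A_2+\dots),\qquad A_0\ne0 .$$

Since $\bar\partial a_n=0$, Lemma 1(a) gives $A_i\in E\otimes E$. Take the coefficient of $\varepsilon^{m+2}$ in the equation $j=n$ of (4). By (15),

$$\bar\partial a_{n-1}^{(m+2)}\equiv-u_0\,\big(NA_0\,\partial+A_{0\lambda}\big)\,Q\,\mathcal F .$$

Lemma 1(b) now gives $(NA_0\partial+A_{0\lambda})\,Q=\bar\partial\circ P_1$ for some $P_1\in\mathcal A$.

Suppose that $\dot\gamma+\gamma^2\ne0$. The principal symbol of the right side vanishes at $\beta=0$. That of the left side equals $-2N\kappa^{-1}(\dot\gamma+\gamma^2)A_0\alpha^3\ne0$ there. This contradiction proves (12).

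Now $(u\,d/du)^2I=(\dot\gamma+\gamma^2)I$. So $I$ is an affine function of $\log u$ on any interval where $\gamma\kappa\ne0$. By analyticity, (5) follows unless $\gamma$ or $\kappa$ vanishes identically. The first case is excluded because $I$ is not constant.

### 4.4. The parabolic law.

It remains to exclude $\kappa=0$ identically, that is, $I\propto u^{-1/2}$. Here $a_n$ is a nonzero constant, as in Theorem 1.

Write $\lambda=re^{i\theta}$. The helicoid $S=K\theta$ is a profile for every law [1]. In the variable $\zeta=\log\lambda=\rho+i\theta$, equations (3) and (4) keep their form, with

$$\tilde p=\lambda p=-\frac{iK}2,\qquad \tilde u=|\lambda|^2u=\frac{K^2}4,\qquad \tilde a_j=\lambda^{-2j-1}a_j .$$

Thus $\partial_{\bar\zeta}\tilde a_{j-1}=-\tilde u\,\partial_\zeta\tilde a_j$ and $\tilde a_n=a_ne^{-N\zeta}$. It follows that

$$(\partial_\zeta\partial_{\bar\zeta})^n\varphi=2\operatorname{Re}\big[\tilde p\,(-\tilde u)^n\,\partial_\zeta^{2n}\tilde a_n\big]=\operatorname{Re}\big(Ce^{-N\zeta}\big),\qquad C\ne0 .$$

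For this law and this profile, (16) reads $\varphi_{\rho\rho}+\varphi_\rho=0$. Applying $(\partial_\zeta\partial_{\bar\zeta})^n$ gives $N(N-1)C=0$, a contradiction. The proof of Theorem 1 is complete. ∎

## 5. Hyperbolic laws and simple waves.

A law other than (5) may still admit special propagating profiles. We now identify the class to which the example of [1] belongs.

Suppose that the gradient of $S$ lies on a curve $p=\sqrt u\,e^{-i\vartheta(\ell)}$, parametrized by $\ell=\log u$, and that $\nabla\ell\ne0$. Primes denote derivatives in $\ell$. The identity $p_{\bar\lambda}=q_\lambda$ gives $\ell_\lambda=\mu p'$ and $\ell_{\bar\lambda}=\mu q'$, with $\mu$ real and nonzero. The transverse equation becomes $2|p'|^2+\gamma u=0$, that is,

$$4\vartheta'^2+\kappa=0. \tag{18}$$

So such solutions require $\kappa\le0$. In particular, the law constructed in Section 5 of [1] is not elliptic.

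Conversely, take any law with $\kappa<0$ and define $\vartheta$ by (18). Set $a_n=1$, and find $a_j(\ell)$ by quadratures from

$$q'a_{j-1}'+up'\big(a_j'+(2j+1)a_j\big)=0 .$$

These equations imply (4) whenever the gradient lies on the curve. Formula (3) then defines a real function $\varphi(\ell)$. For an arbitrary smooth real function $\Phi$, define $\ell$ and $S$ by

$$\lambda p'+\bar\lambda q'+z\varphi'=\Phi'(\ell),\qquad S=\lambda p+\bar\lambda q+z\varphi-\Phi(\ell),$$

wherever the implicit function theorem applies. Then $dS=p\,d\lambda+q\,d\bar\lambda+\varphi\,dz$, and (2) holds by (18).

Thus **every hyperbolic law admits, in every degree, propagating profiles depending on an arbitrary function**. Their transverse sections are the Prandtl–Meyer waves of gas dynamics.

## 6. The helicoid example.

In [1] the helicoid is followed under first degree perturbations. For law (5) we can follow it under every higher flow (8).

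Take $S^0=K\theta$ with $K>0$, where $\lambda_0=re^{i\theta}$, and put $R=K/(2\sqrt{u_*})$. Then

$$p=-\frac{iK}{2\lambda_0},\qquad \ell=2\log\frac Rr,\qquad I=2c\log\frac Rr .$$

For $c<0$ the light occupies the region $r>R$, around a dark core.

**Theorem 2.** *Let $c<0$, $N=2n+1\ge3$ and*

$$z_*=\frac{R}{N(N^2-1)\,u_*^{\,n}} .$$

*For $|z|<z_*$, formula (11) gives a smooth solution, with phase period $2\pi K$, on the whole exterior of the convex curve with support function*

$$\chi(\theta)=R-(-1)^nN u_*^{\,n}\,z\cos N\theta . \tag{19}$$

*The intensity vanishes on this curve, which has constant width $2R$. As $|z|\to z_*$, the second derivatives of the phase blow up at $N$ points of the curve.*

*Proof.* The characteristic map is $\lambda=\Psi_p$, where

$$\Psi=-\frac{iK}2\log\frac pq-zh$$

satisfies (10). Put $a=p^2\Psi_{pp}$ and $b=u\Psi_{pq}$. Equation (10) says that $\operatorname{Re}a=(\ell+1)b$. Therefore

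$$\frac{K^2}4J=|a|^2-b^2=(\operatorname{Im}a)^2+\ell(\ell+2)\,b^2 .$$

From (8),

$$\operatorname{Im}a=\frac K2-2zN(g'+ng)\operatorname{Im}p^N,\qquad b=-2z\,(g''+Ng')\operatorname{Re}p^N .$$

Introduce

$$A=Ne^{N\ell/2}(g'+ng),\qquad B=e^{N\ell/2}(g''+Ng'),\qquad \tau=(-1)^n\,\frac{2u_*^{\,n}z}R .$$

Since $p=-i\sqrt u\,e^{-i\theta}$, we get

$$J=(1+\tau A\cos N\theta)^2+\tau^2\ell(\ell+2)B^2\sin^2N\theta . \tag{20}$$

Because $g(0)=1$ and $g'(0)=Nn$, we have $A(0)=N(N^2-1)/2$. Thus $|\tau|A(0)=|z|/z_*$. Equation (9) gives

$$A'=\tfrac N2(\ell+2)B,\qquad \ell B'=\tfrac N2A-2B. \tag{21}$$

We show that $J>0$ for $\ell\leq0$ and $|z|<z_*$.

First let $-2\le\ell\le0$, and put $Z=A^2-\ell(\ell+2)B^2$. By (21), $Z'=(2\ell+6)B^2\geq0$. Hence $Z\le Z(0)=A(0)^2$. On this interval, (20) is the product of the two factors

$$1+\tau\Big(A\cos N\theta\pm\sqrt{-\ell(\ell+2)}\,B\sin N\theta\Big).$$

Each is at least $1-|\tau|\sqrt Z\geq1-|z|/z_*>0$.

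Next let $\ell\le-2$. By (21),

$$(\ell^2AB)'=\tfrac N2\big(\ell^2(\ell+2)B^2+\ell A^2\big)\le0 .$$

Since $\ell^2AB\to0$ as $\ell\to-\infty$, we have $AB\le0$. Consequently $(A^2)'=N(\ell+2)AB\ge0$, and

$$A^2\le A(-2)^2=Z(-2)\le A(0)^2 .$$

The second term of (20) is now nonnegative, so $J\ge(1-|z|/z_*)^2>0$.

On the circle $\ell=0$ we have $ph_p=N\big[(n+1)p^N+nq^N\big]$. The map (11) becomes $\lambda=e^{i\theta}(\chi+i\chi')$, with $\chi$ given by (19). Moreover,

$$\chi+\chi''=R\,\big(1+\tau A(0)\cos N\theta\big)>0 .$$

So the circle is mapped once, counterclockwise, onto the convex curve with support function $\chi$. Since $N$ is odd, $\chi(\theta)+\chi(\theta+\pi)=2R$, which is the constant width property.

Finally, $\lambda-\lambda_0=-zh_p\to0$ as $r\to\infty$. As $J>0$, counting preimages by winding numbers shows that each point outside the curve has exactly one preimage in $r>R$, and that points inside have none. By openness, no point of $r>R$ is mapped to the curve itself. The map is therefore a diffeomorphism of the two exteriors, and Section 3.2 applies.

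At $|z|=z_*$, formula (20) vanishes at the $N$ points with $\ell=0$ and $\tau A(0)\cos N\theta=-1$. The Hessian of $S$ is the inverse of that of $\Psi$, so it blows up there. ∎

For $c>0$ the input is a bright vortex in $0<r<R$, with finite power $\pi cR^2$. Here $\ell>0$ and $g$ has positive coefficients. So $B>0$, and $A$ increases from $A(0)$ to infinity. By (20), for $0<|z|<z_*$ the Jacobian vanishes at exactly $N$ points of the input disk, given by

$$\sin N\theta=0,\qquad \tau A(\ell)\cos N\theta=-1 .$$

These critical points of the characteristic map emerge from the axis at $z=0$ and reach the edge $r=R$ at the same distance $z_*$.

## 7. Conclusions.

For arbitrary input profiles, a nonlocal response of degree at least three singles out the law $u=u_*e^{I/c}$. With this law the whole dVN hierarchy is solved by (8) and (11), in both the elliptic and the hyperbolic regime. The obstruction for other laws is the quantity $(u\,d/du)^2I$, which appears in the interaction of two small waves. It cannot be removed by the free holomorphic functions in the response.

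The helicoid shows the resulting dynamics explicitly. Its dark core keeps its width while losing its circular shape, and it breaks at a distance known in closed form for every degree.

Theorem 1 does not exclude exceptional propagating profiles for other laws. Section 5 constructs such profiles in the hyperbolic case. Their classification for elliptic laws such as the Kerr law is not attempted here.

## References

1. B. Konopelchenko and A. Moro, "Paraxial light in a Cole-Cole nonlocal medium: integrable regimes and singularities", arXiv:nlin/0506012, 2005.
2. B. Konopelchenko and A. Moro, "Integrable equations in nonlinear geometrical optics", *Stud. Appl. Math.* **113**, pp. 325–352, 2004.
3. A. Moro and B. Konopelchenko, "High frequency integrable regimes in nonlocal nonlinear optics", arXiv:nlin/0603062, 2006.
4. L. V. Bogdanov, B. G. Konopelchenko and A. Moro, "Symmetry constraints for real dispersionless Veselov-Novikov equation", *J. Math. Sci.* **136**, pp. 4411–4418, 2006.
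5. J.-H. Chang and Y.-T. Chen, "Solutions for real dispersionless Veselov-Novikov hierarchy", arXiv:0810.0463, 2008.
6. M. V. Pavlov, "Modified dispersionless Veselov–Novikov equations and corresponding hydrodynamic chains", arXiv:nlin/0611022, 2006.
7. O. O. Vinnichenko, V. M. Boyko and R. O. Popovych, "Lie reductions and exact solutions of dispersionless Nizhnik equation", arXiv:2308.03744, 2023.
8. J. Gibbons and S. P. Tsarev, "Conformal maps and reductions of the Benney equations", *Phys. Lett. A* **258**, p. 263, 1999.
9. L. Bers, *Mathematical Aspects of Subsonic and Transonic Gas Dynamics*, Wiley, New York, 1958.
10. G. Szegő, *Orthogonal Polynomials*, 4th ed., American Mathematical Society, Providence, 1975.
11. D. C. Spencer, "Overdetermined systems of linear partial differential equations", *Bull. Amer. Math. Soc.* **75**, pp. 179–239, 1969.
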